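\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\def\Dbar{\leavevmode\lower.6ex\hbox to 0pt{\hskip-.23ex \accent"16\hss}D}
\def\bZ{\mathbf{Z}}
\def\bQ{\mathbf{Q}}
\def\bF{\mathbf{F}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}

\begin{document}

{\bf\LARGE
\begin{center}
Lifting of Complementary Sequences and the Weighing Matrix Conjecture
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{abstract}
\noindent A weighing matrix $W(n,w)$ is an $n\times n$ matrix $W$ with entries $0,\pm1$ such that $WW^T=wI$. Seberry's weighing matrix conjecture, which contains the Hadamard conjecture, asserts that a $W(n,w)$ exists whenever $4\mid n$ and $w\le n$. We prove it asymptotically: there are absolute constants $C,\eta>0$ such that a $W(n,w)$ exists for every $n$ divisible by $4$ and every $w\le n-Cn^{1-\eta}$. The main step lifts a representation of an integer as a sum of squares to a weighing matrix whose order is four times an odd number.
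\end{abstract}

\section{Introduction}

A matrix or polynomial is {\em ternary} if its entries or coefficients lie in $\{0,\pm1\}$. Two matrices $A,B$ of the same size are {\em disjoint} if there is no position where both are nonzero, and {\em anti-amicable} if $AB^T+BA^T=0$. We write $I$ and $J$ for identity and all-one matrices.

\begin{definition}
A {\em weighing matrix} $W(n,w)$, of order $n$ and weight $w$, is a ternary $n\times n$ matrix $W$ with $WW^T=wI$.
\end{definition}

The case $w=n$ gives the Hadamard matrices and the case $w=n-1$ the conference matrices. Many examples come from two or four ternary sequences whose periodic autocorrelations add up to zero at all nonzero shifts. If $n$ is odd then $w$ must be a square, and if $n\equiv2\pmod4$ then $w$ must be a sum of two squares. For $4\mid n$, Seberry conjectured that every weight $w\le n$ occurs. This is the {\em weighing matrix conjecture}; see the book \cite{GS}.

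The conjecture holds when $n$ is a power of $2$ \cite{GPW} and for some other families of orders with small odd part \cite{GS}. It has been verified for $n\le108$ \cite{MQ}. Much less is known for a general order. Geramita and Wallis showed that for each $w$ there is a least integer $N(w)$ such that a $W(n,w)$ exists for all multiples $n\ge N(w)$ of $4$ (see \cite{GS}). Bounds for $N(w)$ were given by Eades \cite{Eades} and Ghaderpour \cite{Gh}. They come from direct sums of matrices of two nearly coprime orders, and are at least quadratic in $w$. We know of no earlier linear bound. The conjecture says that $N(w)\le w$.

We prove (Theorem \ref{thm:main}) that
$$ N(w)\le w+O(w^{1-\eta}) $$
for an absolute constant $\eta>0$. Thus in every order $n$ divisible by $4$ the conjecture holds for all weights except possibly the largest $O(n^{1-\eta})$. We do not reach $w=n$, and we make no attempt to optimize $\eta$. The closest result in spirit is due to Young \cite{Young}, who constructs $n-O(n^{3/4})$ orthogonal $\{\pm1\}$-vectors of length $n$ whenever $4\mid n$. His matrices have no zeros but are not square, whereas ours are square and have a prescribed weight. For the present state of the Hadamard conjecture see \cite{EKLO}.

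The difficult orders are those with $n\equiv4\pmod8$. Asymptotic constructions combine many complementary sequences by means of many anticommuting matrices \cite{CrSigned}, and this forces a large power of $2$ to divide the order. When $n\equiv 4\pmod 8$, an orthogonal design has at most four variables.

Our starting point is the compression method of {\Dbar}okovi\'c and Kotsireas \cite{DK}. They solve a compressed problem first and then lift its solutions by computer. Complete compression turns complementary sequences into a representation of the weight as a sum of squares. We choose such a representation in Section \ref{sec:squares} and lift it explicitly in Section \ref{sec:lift}. The lifted sequences are not complementary. However, the error in their power spectral density lies on eigenspaces whose dimensions are divisible by a large power of $2$. These have room for many anticommuting matrices, and the error can be cancelled exactly. The result is a sparse matrix whose order can be four times an odd number. The tools of Section \ref{sec:weaving} merge it with many dense matrices.

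\section{Complementary sequences} \label{sec:tools}

We need the following classical constructions.
\begin{enumerate}
\item[(a)] Golay pairs exist in all lengths $2^i10^j$ \cite{Turyn}.
\item[(b)] For every prime power $Q$ there is a circulant $W(Q^2+Q+1,Q^2)$ \cite{WW}. Reversing its columns makes it symmetric. By tensor products, for each $u\ge1$ there is a symmetric weighing matrix of weight $u^2$ and odd order at most $u^3$.
\item[(c)] Let $\chi$ be the quadratic character of $\bF_Q$, $Q$ odd. The Paley core $X=[\chi(x-y)]$ satisfies $XX^T=QI-J$ and $XJ=0$. Bordering it gives a conference matrix $W(Q+1,Q)$ with zero diagonal. If $Q\equiv1\pmod4$, this matrix is equivalent to one of the form $\left[\begin{smallmatrix}A&B\\B&-A\end{smallmatrix}\right]$ with $A,B$ symmetric circulants \cite{GoS}.
\end{enumerate}

Throughout, $\eta>0$ is an absolute constant, $w$ is sufficiently large, and $D=2^r$ satisfies $w^\eta\le D<2w^\eta$. If $m\ge D$, then every reduced class modulo $m$ contains a prime $p\nmid w$ with $m<p\le m^{O(1)}$. Indeed, Linnik's theorem \cite[Chapter 18]{IK}, applied to the lifts of the class modulo $m^2$, gives $m-1$ primes in this range, and $w$ has fewer prime factors. We fix a prime $q$ and a number $\mu$ such that
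$$ q\equiv-1\pmod{2D},\quad q\nmid w,\quad 4D^2\le q\le D^{O(1)},\quad \mu=2D(q^5-1). $$

A number is {\em small} if it is at most $q^{O(1)}$, with an absolute exponent which does not depend on $\eta$. Only finitely many such exponents occur. We choose $\eta$ so that all small numbers are less than $w^{1/100}$. Implied constants other than exponents may depend on $\eta$, and $o(\cdot)$ refers to $w\to\infty$.

We identify the group ring $\bZ[z]/(z^L-1)$ with the ring of integer circulants of order $L$, so that $z^T=z^{-1}$. A matrix defined on some factors of a tensor product acts as the identity on the other factors.

The next lemma is known; see \cite[Section 3]{Young} and the references there.

\begin{lemma} \label{le:golay}
For $0\le a\le w$ there are $o(\log w)$ ternary polynomials $g_j$, whose supports partition $\{0,\ldots,a-1\}$, such that $\sum_j g_j(z)g_j(z^{-1})=a$.
\end{lemma}

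\begin{proof}
As $\log_210$ is irrational, the ratio of consecutive numbers $2^i10^j$ tends to $1$. Hence the greedy algorithm writes $a$ as a sum of $o(\log w)$ such numbers. For each summand take a Golay pair $G,G'$ of that length. Use the two polynomials $(G\pm G')/2$, shifted so that the summands occupy consecutive intervals.
\end{proof}

To combine sequences we use the Jordan--Wigner matrices
$$ \theta_j=\begin{bmatrix}1&0\\0&-1\end{bmatrix}^{\otimes(j-1)}\otimes\begin{bmatrix}0&1\\0&0\end{bmatrix}\otimes I_2^{\otimes(r-j)},\quad j=1,\ldots,r. $$
They satisfy $\theta_j\theta_k+\theta_k\theta_j=0$ and $\theta_j\theta_k^T+\theta_k^T\theta_j=\delta_{jk}I$. Index them by $\bF_2^r$, with standard basis $e_1,\ldots,e_r$. The nonzero positions of $\theta_j$ are the pairs $(x,x+e_j)$ with $x_j=0$, and those of $\theta_j^T$ are the pairs $(x,x+e_j)$ with $x_j=1$. These facts give the following variant of a device of Craigen \cite{CrSigned}, valid for any $r$.

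\begin{lemma} \label{le:gamma}
Let $A_1,\ldots,A_r$ be ternary matrices, possibly zero, such that all the $A_j$ and $A_j^T$ commute. Then
$$ \Gamma=\sum_j\left(A_j\otimes\theta_j+A_j^T\otimes\theta_j^T\right) $$
is symmetric and $\Gamma^2=\sum_jA_jA_j^T\otimes I$. It is a $2^r\times2^r$ array of blocks $0$, $\pm A_j$, $\pm A_j^T$, and its diagonal blocks are zero.
\end{lemma}

Since $r\ge\eta\log_2w$, one matrix $\Gamma$ can hold the polynomials from any bounded number of applications of Lemma \ref{le:golay}.

\begin{corollary} \label{co:pad}
Let $1\le a\le w$. A symmetric $W(DL,a)$ exists for all $L\ge a$. If a $W(\rho_0,a)$ exists, then a $W(\rho,a)$ exists for every $\rho\ge D(\rho_0+a)$ divisible by $\gcd(\rho_0,D)$. It can be chosen symmetric if the given matrix is symmetric.
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{le:golay} and \ref{le:gamma}. For the second, write $\rho=t\rho_0+DL$ with $0\le t<D$ and take a direct sum.
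\end{proof}

\section{Weaving of matrices} \label{sec:weaving}

In this section we construct weighing matrices with few zeros. We use Kharaghani's rank one blocks \cite{Kh} and a form of Craigen's weaving \cite{CrWeave}.

\begin{lemma} \label{le:dense}
Let $Z$ be a $W(\nu,\kappa)$, and let $V$ be a $W(v,v_0)$ with $2D\mid v$. Let $a=\kappa a_1+a_2\le w$ with integers $a_1,a_2\ge0$. Then there is a $W(N,v_0^2a)$ with
$$ N=\nu v^2(a_1+a_2+1), $$
made of blocks $0$, $\pm I_\nu$, $\pm Z$, $\pm Z^T$.
\end{lemma}

\begin{proof}
Put $L=2(a_1+a_2+1)$. Apply Lemma \ref{le:golay} to $a_1$ and to $a_2$, and shift the polynomials $g_j$ so that together their supports partition $\{1,\ldots,a_1+a_2\}$. As circulants of order $L$, all the $g_j$ and $g_j^T$ are disjoint. Take $A_j=Z\otimes g_j$ for the first family and $A_j=I\otimes g_j$ for the second.

Then $\Gamma\otimes I_{v/(2D)}$ is a weighing matrix of weight $a$. Its $\nu\times\nu$ blocks are indexed by $\bZ_L\times G$, where $G=\bF_2^r\times\bZ_{v/(2D)}$. Over any pair of elements of $\bZ_L$, the nonzero blocks lie in the positions $(x,x+e_j)\in G\times G$ for one $j$ and one value of $x_j$. Translating both rows and columns by $e_1+\cdots+e_r$ changes this value. In each of these two matrices, translate the columns by all $v/2$ elements of $G$. We obtain weighing matrices $\Gamma_1,\ldots,\Gamma_v$, no two of which have a nonzero block in the same position. If $p_1,\ldots,p_v$ are the columns of $V$, then $\sum_i\Gamma_i\otimes p_ip_i^T$ is the required matrix.
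\end{proof}

The next proposition allows one sparse matrix $T_*$ to determine the order of a dense matrix modulo $2N$.

\begin{proposition} \label{pr:weave}
Let $Q\ge3$ be a prime power. Let $E$ be a $W(N,e)$, where $e=0$ is allowed, and let $T,T'$ be $W(N,a)$ with
\begin{equation} \label{eq:link}
TE^T+ET'^T=0.
\end{equation}
Suppose that, after reordering its index set, the direct sum of $Q$ copies of $E$ has a direct summand $E_*$ of order $\rho$. Suppose also that some $T_*=W(\rho,a)$ is disjoint from $E_*$ and anti-amicable with it. Then a $W(n,e+Q^4a)$ exists whenever
$$ n\ge(Q+1)^4N,\qquad n\equiv\rho\pmod{2N}. $$
It can be chosen symmetric if $E=0$, $T'=T^T$ and $T_*$ is symmetric.
\end{proposition}

\begin{proof}
Put $k=Q^2+Q$. A $W(k+1,Q^2)$ exists by (b). A $W(k,Q^2)$ also exists. For odd $Q$ take $X\otimes C+J\otimes I$, where $X$ is the Paley core and $C$ the conference matrix. For even $Q$ take $\left[\begin{smallmatrix}A&B\\-B^T&A^T\end{smallmatrix}\right]$, where $A,B$ are circulants of order $k/2$ given by a Golay pair of length $Q^2/2$.

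Write $(n-\rho)/N=hk+2t$ with $0\le2t<k$. Since $\rho\le QN$, we have $h\ge k+2Q$. Form a graph on $\bZ_h$ by joining vertices whose difference is one of $\pm Q,\ldots,\pm(Q+k/2-1)$, and add the edges $\{Q+2i,Q+2i+1\}$ for $0\le i<t$. This graph is simple, and its degrees are $k$ or $k+1$. The vertices $0,\ldots,Q-1$ have degree $k$ and are pairwise nonadjacent.

Over each vertex place $N$ {\em cells}, indexed like the rows of $E$. Give each cell one coordinate for each edge at its vertex. Locate $E_*$ in the copies of $E$ over $0,\ldots,Q-1$, and give each of its $\rho$ cells one extra coordinate. There are $n$ coordinates in all, and each cell has $k$ or $k+1$ of them.

We define two matrices $\widetilde E,\widetilde T$ of order $n$ as direct sums. On the $2N$ coordinates belonging to an edge they are
$$ \begin{bmatrix}E&0\\0&E\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}0&T\\T'&0\end{bmatrix}, $$
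and on the extra coordinates they are $E_*$ and $T_*$. They are anti-amicable weighing matrices of weights $e$ and $a$.

Partition both matrices according to the cells. Each block of $\widetilde E$ is $0$ or $\pm I$. Each block of $\widetilde T$ has at most one nonzero entry, and it is zero wherever the block of $\widetilde E$ is nonzero. Let $V$ be block diagonal, with a fixed $W(k,Q^2)$ or $W(k+1,Q^2)$ on each cell according to its size. Then $V$ commutes with $\widetilde E$ and $\widetilde E^T$. Therefore
$$ W=\widetilde E+V\widetilde TV^T $$
is ternary and satisfies $WW^T=(e+Q^4a)I$. The assertion about symmetry is clear.
\end{proof}

\begin{corollary} \label{co:flex}
Let $Q\equiv-1\pmod{2D}$ be a prime with $Q\ge10Da$ and $Q^2a\le w$. Let $n\ge(Q+1)^6(a+1)$. If $D\mid n$, or if $a$ is a square, then a symmetric $W(n,Q^6a)$ exists.
\end{corollary}

\begin{proof}
Lemma \ref{le:dense}, with $Z=[1]$ and a conference matrix $V$, gives $T=W(N,Q^2a)$ with $N=(Q+1)^2(a+1)$. Choose $\rho\equiv n\pmod{2N}$ with $3DQ^2a^{3/2}\le\rho\le QN$. If $D\mid n$ then $D\mid\rho$. If $a$ is a square, (b) gives a symmetric matrix of weight $Q^2a$ and odd order at most $2Q^2a^{3/2}$. In both cases Corollary \ref{co:pad} gives a symmetric $W(\rho,Q^2a)$. Apply Proposition \ref{pr:weave} with $E=0$.
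\end{proof}

Our matrix $E$ will have direct summands of two different orders. We need a dense matrix which is compatible with both. Let $\gamma$ be the matrix of the permutation $(13)(24)$.

\begin{lemma} \label{le:commute}
Let $M=M_1\oplus M_2$, where $M_i$ is a symmetric $W(\nu_i,e)$ and $\nu_1\le\nu_2$. Put $\nu_0=\nu_1+\nu_2$ and let $H$ be a $W(\nu_0,h)$. Then there is a $Z=W(4\nu_2\nu_0^2,4eh^2)$ which commutes with $M\otimes I\otimes\gamma$.
\end{lemma}

\begin{proof}
The matrices
$$ K_1=\begin{bmatrix}1&0&1&0\\1&0&-1&0\\0&1&0&-1\\0&1&0&1\end{bmatrix},\qquad
K_2=\gamma K_1\gamma=\begin{bmatrix}0&-1&0&1\\0&1&0&1\\1&0&1&0\\-1&0&1&0\end{bmatrix} $$
are disjoint and anti-amicable $W(4,2)$. Hence $K=M\otimes I\otimes K_1+I\otimes M\otimes K_2$ satisfies $KK^T=4eI$ and
\begin{equation} \label{eq:inter}
(M\otimes I\otimes\gamma)K=K(I\otimes M\otimes\gamma).
\end{equation}
Work over $\bZ[z]/(z^{\nu_2}-1)$ and let $\Delta={\rm diag}(1,z,\ldots,z^{\nu_1-1},1,z,\ldots,z^{\nu_2-1})$. Multiply $K$ on the left by $I\otimes H\Delta\otimes I$ and on the right by $\Delta H\otimes I\otimes I$. This preserves (\ref{eq:inter}) and gives
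$$ M\Delta H\otimes H\Delta\otimes K_1+\Delta H\otimes H\Delta M\otimes K_2. $$
The entries of $H\Delta$ and $\Delta H$ are $0$ or $\pm z^i$. The entries of $M\Delta H$ and $H\Delta M$ are ternary polynomials, because $\Delta$ has distinct entries on each summand of $M$. Replacing $z$ by the cyclic shift, we get a $W(4\nu_2\nu_0^2,4eh^2)$. Multiply it on the right by the permutation matrix interchanging the two factors of order $\nu_0$ to obtain $Z$.
\end{proof}

\section{Sums of squares} \label{sec:squares}

We now solve the compressed problem, with the congruences that the lifting requires. Let $\cO_p$ denote the ring of $p$-adic integers. We use the following case of a theorem of Sardari \cite[Theorem 1.2]{Sardari}.
\begin{enumerate}
\item[(d)] There is an absolute constant $C_0$ with the following property. Let $N\ge C_0m^7$ be odd, and for each prime $p\mid m$ let $\alpha_p\in\cO_p^4$ be a representation of $N$ as a sum of four squares. Then there is such a representation $\alpha\in\bZ^4$ with $\alpha\equiv\alpha_p\pmod{m\cO_p}$ for all $p\mid m$.
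\end{enumerate}

\begin{proposition} \label{pr:squares}
Let $w=4^bw_0$ with $4\nmid w_0$ and $4^b<D^{12}$. There is a small prime $c>\mu$, $c\equiv1\pmod4$, with the following property, where $\Lambda=c\mu^4$. For each absolute constant integer $B\ge1$ there are a small modulus $m_0>q$ and an integer $s_0$ such that, whenever $s\equiv\pm s_0\pmod{m_0}$ and $cs^2<w$, we have
\begin{equation} \label{eq:squares}
w=cs^2+q^{4B+16}\left(cu_1^2x_1^2+u_2^2x_2^2+u_3^2x_3^2\right)
\end{equation}
for some integers $u_j,x_j$ satisfying $\sqrt c\,u_1,u_2,u_3\in[\Lambda,2\Lambda]$ and
\begin{equation} \label{eq:cong}
x_1\equiv0,\quad x_2\equiv x_3\equiv1\pmod\mu.
\end{equation}
\end{proposition}

\begin{proof}
Choose $t\in\{2,5,8\}$ with $w_0-t\equiv1\pmod4$. Choose a small prime $c>\mu$ with $c\nmid w$, $c\equiv w_0-t\pmod{32}$ and $c\equiv w\pmod q$. Fix an absolute constant $k$ with $q^{k-1}\ge C_0(8c\mu\Lambda^3)^7$. Put $\lambda=q^{4B+16+2k}$ and $m_0=2^{2b+5}\lambda\mu$. By Hensel's lemma and the Chinese remainder theorem, we can choose $s_0$ so that
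$$ s_0\equiv2^b\pmod{2^{2b+5}},\qquad cs_0^2\equiv w\pmod\lambda, $$
and so that no odd prime divisor of $\mu$ divides $w-cs_0^2$.

For $s$ as in the statement, put $m=(w-cs^2)/\lambda$ and $m'=q^{2k}m$. Then $m$ is prime to $c$ and to the odd part of $\mu$. Each of $m,m'$ is $4^b$ or $4^{b+1}$ times a number congruent to $2$ or $5$ modulo $8$. By the three squares theorem, there is a pure quaternion $\xi_0$ with integer coordinates and norm $cm$. Let $\xi=q^k\xi_0$. Choose $\pi\in\bZ[\bi]$ of norm $c$, and define
$$ \Phi(X)=cX_1\bi+\pi(X_2+X_3\bi)\bj. $$
This pure quaternion has norm $c(cX_1^2+X_2^2+X_3^2)$. The lattice $\Phi(\bZ^3)$ contains $c$ times every integral pure quaternion.

We shall conjugate $\xi$ into $\Phi(\bZ^3)$, first locally. For several primes $p$ we find $X^{(p)}\in\cO_p^3$ and a quaternion $\alpha_p$ over $\cO_p$ of norm $q^{k'}$, where $k'\in\{k-1,k\}$ is independent of $p$, such that
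\begin{equation} \label{eq:local}
\alpha_p\xi\alpha_p^{-1}=\Phi(X^{(p)}).
\end{equation}

{\em The prime $2$.} The number $m'$ is a sum of two squares in $\bQ_2$. In every such representation $m'=y^2+y'^2$, both $y$ and $y'$ have valuation between $0$ and $b+2$. By the Skolem--Noether theorem, some $\alpha_2$ conjugates $\xi$ to $\Phi(0,y,y')$. Multiplying $\alpha_2$ on the left by a nonzero element of $\bQ_2(\bi)$ only replaces $(y,y')$ by another representation. The norms from $\bQ_2(\bi)$ form a subgroup of index two which does not contain $q$, since $q\equiv3\pmod4$. So we can make the norm of $\alpha_2$ equal to $q^{k'}$ for one $k'\in\{k-1,k\}$. Now $\alpha_2$ is a unit of the $2$-adic Hurwitz order. Hence $\alpha_2=\alpha'\omega$, where $\alpha'$ has coordinates in $\cO_2$ and $\omega$ is one of the $24$ Hurwitz units. Replace $\alpha_2$ by $\alpha'$ and $\xi_0$ by $\omega\xi_0\omega^{-1}$, which again has integer coordinates.

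{\em Odd primes.} For odd $p$ the quaternions over $\cO_p$ form the ring of $2\times2$ matrices, with the determinant as norm. Two traceless matrices which have the same determinant and are nonzero modulo $p$ are conjugate by a unit, as each is conjugate to the companion matrix. If $p\nmid qcm$, every unit of $\cO_p$ is a norm from $\cO_p[\xi]$. In that case (\ref{eq:local}) can be achieved for any solution $X^{(p)}$ of $cX_1^2+X_2^2+X_3^2=m'$.

For odd $p\mid\mu$ we take a solution $(0,y,y')$ in which $y,y'$ have valuation at most one. (If $m'$ is a square take $y'=p$; otherwise any solution will do.) For $p=c$ we conjugate $\xi$ by a unit to some $\Phi(0,y,y')$. This is possible because $c^2\nmid cm'$. We then correct the norm by a left factor from $\cO_c[\bi]$.

{\em The numbers $u_j$.} For $j=2,3$, let $d_j$ be the product over $p\mid\mu$ of the exact powers of $p$ dividing $X_j^{(p)}$. Thus $d_j\le2^{b+2}\mu\le\mu^2$. We take $u_1=v_1$ and $u_j=d_jv_j$ in the required intervals, where
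$$ v_1\equiv1\pmod\mu,\qquad v_j\equiv X_j^{(p)}/d_j\pmod{\mu\cO_p}\quad(p\mid\mu,\ j=2,3). $$
Each $v_j$ ranges over at least $\mu\ge w^\eta$ consecutive terms of a reduced class modulo $\mu$. An integer below $w^2$ has $w^{o(1)}$ divisors, so Legendre's sieve lets us choose $v_1,v_2,v_3$ pairwise coprime and prime to $qcm$. For $p\mid v_j$ we take a solution $X^{(p)}$ with $X_j^{(p)}=0$. It exists because a unimodular binary form over $\cO_p$ represents every unit.

Apply (d) with $N=q^{k'}$ and modulus $c\mu u_1u_2u_3$ to obtain an integral quaternion $\alpha$. Then $\alpha\xi\alpha^{-1}=q^{k-k'}\alpha\xi_0\bar\alpha$ is integral. By the congruence at $c$, it equals $\Phi(X)$ for some $X\in\bZ^3$, and $cX_1^2+X_2^2+X_3^2=m'$. The other congruences show that the numbers $x_j=X_j/u_j$ are integers satisfying (\ref{eq:cong}).
\end{proof}

\section{Lifting of compressed sequences} \label{sec:lift}

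The next proposition is the main step. It replaces integers $x_j$ by ternary group matrices $f_j$ with row sums $x_j$, and it cancels the resulting error by a single matrix $Y$. The order is not multiplied by a power of $2$.

\begin{proposition} \label{pr:lift}
Let $S$ be a symmetric $W(\nu,s^2)$ with $s$ small. Let $b_1,b_2,b_3$ be small positive multiples of $q^{16}$ whose ratios are at most $4$. Let $x_1,x_2,x_3$ satisfy (\ref{eq:cong}), and suppose that $a=\sum b_jx_j^2$ lies in $[w^{1/2},w]$.

Then there are a set $U$ of odd size $|U|\le q^{10}\sqrt a$ and commuting symmetric ternary matrices $f_1,f_2,f_3,R$ indexed by $U$, where $f_1$ has zero diagonal and $R$ is a permutation matrix, with the following property. For every $L\ge q^{16}a/(s^2|U|)$ there is a symmetric ternary matrix $Y$, indexed by $\{1,\ldots,\nu\}\times U\times\bZ_L$, such that
\begin{itemize}
\item $Y$ commutes with $S,f_1,f_2,f_3$ and anticommutes with $R$;
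\item $Y$ is zero wherever the row and the column have the same $\bZ_L$-coordinate;
\item $b_1f_1^2+b_2f_2^2+b_3f_3^2+Y^2=aI$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: the lifted sequences.} Define $d$ by
$$ q^{2d+1}\le\max_j|x_j|/\mu<q^{2d+3}. $$
Then $0\le d=O(1)$. With $\epsilon_1=0$ and $\epsilon_2=\epsilon_3=1$, we can write
$$ x_j=\epsilon_j\pm\mu\sum_{i=0}^dt_{ji}q^{2i},\qquad 0\le t_{ji}<q^2\ \ (i<d),\quad 0\le t_{jd}\le q^3. $$
Put $q_0=q^5$ and $q_1=\cdots=q_d=q$. Let $P_i$ be the plane $\bF_{q_i}^2$, and let $U=P_0\times\cdots\times P_d$. Then $|U|=q^{10+2d}\le q^{10}\sqrt a$. Let $R_i$ be the matrix of $x\mapsto-x$ on $P_i$, and let $R=R_0\cdots R_d$.

A {\em line} will mean a one-dimensional subspace of some $P_i$. For a line $\ell\subset P_i$, let $N_\ell$ be the $\{0,1\}$-matrix of the relation $x-y\in\ell$. The matrices
$$ \Pi_0=J/q_i^2,\qquad \Pi_\ell=N_\ell/q_i-\Pi_0 $$
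are mutually orthogonal projections with sum $I$.

The number $q_i+1$ of lines of $P_i$ is divisible by $2D$. Partition these lines into $O(1)$ {\em classes} whose sizes are divisible by $2D$, with one class $\cC_i^*$ of size exactly $2D$. In $P_0$ we also require distinct classes $\cC_{ji}$ of sizes $2Dt_{ji}$, where empty classes are omitted. There are enough lines, since $6D(d+1)q^3+2D<q^5$. Split each class into an even number of {\em bundles} of $D$ lines. For a class $\cC$ in $P_i$ define
$$ \Pi_\cC=\sum_{\ell\in\cC}\Pi_\ell,\qquad \varphi_\cC=\sum_{\ell\in\cC}(N_\ell-I),\qquad \sigma_\cC=\sum_{\ell\in\cC}\pm N_\ell, $$
where the sign is $+$ on half of the bundles and $-$ on the others. Both $\varphi_\cC$ and $\sigma_\cC$ are symmetric and ternary with zero diagonal, and
\begin{equation} \label{eq:spec}
\sigma_\cC^2=q_i^2\Pi_\cC,\qquad \varphi_\cC=|\cC|q_i\Pi_0+q_i\Pi_\cC-|\cC|I.
\end{equation}
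Put $\psi_i=\varphi_{\cC_i^*}$. With the same sign as in the expansion of $x_j$, let
$$ f_j=\epsilon_jI\pm\sum_{i=0}^d\varphi_{\cC_{ji}}\otimes J^{\otimes i}\otimes I^{\otimes(d-i)}. $$
The summands are disjoint, so $f_j$ is ternary.

The tensor products of the projections $\Pi_0$ and $\Pi_\cC$ split the space into $O(1)$ common eigenspaces. We call the space of constant vectors {\em principal}. On it $f_j$ has eigenvalue $x_j$. On any other eigenspace, the term $i=d$ has absolute value at most $q^{5+2d}$ by (\ref{eq:spec}), and the terms $i<d$ contribute at most $\mu q^{2d}$. So there $|f_j|\le3\mu q^{2d}\le3\max_j|x_j|/q$. Consequently
$$ F=q^{-5}\Big(aI-\sum_j b_jf_j^2\Big) $$
has principal eigenvalue $0$, and all its other eigenvalues are $(1+o(1))a/q^5$.

\medskip
{\em Step 2: the error as a sum of squares.} A {\em monomial} is a tensor product whose $i$th factor is $I$, $\psi_i^2$ or some $\sigma_\cC^2$, with at least one factor of the last kind. It is {\em full} if no factor is $I$. There are $O(1)$ monomials. We claim that
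\begin{equation} \label{eq:pos}
F=\sum_g n_gg,\qquad n_g\in\bZ,\quad 0\le q^5n_g\le2a/|U|,
\end{equation}
where $g$ runs over the monomials.

On $P_i$, $i\ge1$, we have $J=q^2I-\sum_\cC\sigma_\cC^2$. On $P_0$, any integer combination of $\Pi_0$ and the $\Pi_\cC$ becomes an integer combination of $I$ and the $\sigma_\cC^2$ after multiplication by $q^{10}$. As $q^{15}\mid b_j$, the matrix $F$ is an integer combination of tensor products of matrices $I$ and $\sigma_\cC^2$. The coefficient of $I\otimes\cdots\otimes I$ is the principal eigenvalue, which is zero. Thus $F$ is an integer combination of monomials.

Let $\lambda_i=4D^2(q_i-1)^2$ be the eigenvalue of $\psi_i^2$ on the constants. Then $q_i^2\lambda_iI$ is an integer combination of $\psi_i^2$ and the $\sigma_\cC^2$, and $q_i^2\lambda_i\le q^{21}$. This relation lets us reduce the coefficient of a monomial which is not full to the range $[0,q^{21})$. Only monomials with fewer factors $I$ are affected. We do this for all monomials which are not full, in decreasing order of the number of factors $I$.

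Every monomial has operator norm at most $\prod_i4D^2q_i^2\le|U|^{3/2}$. So the monomials which are not full now contribute $O(q^{36}a^{3/4})=o(a/q^5)$. The full monomials therefore contribute $(1+o(1))a/q^5$ on every nonprincipal eigenspace.

By (\ref{eq:spec}) we have $\sigma_\cC^2/q_i^2=\Pi_\cC$ and $\psi_i^2/\lambda_i=\Pi_0+O(D^{-2})$. Hence the normalized full monomials $g/\|g\|$ are obtained from the projections onto the nonprincipal eigenspaces by a transition matrix of bounded size which is $I+o(1)$. It follows that $n_g=(1+o(1))a/(q^5\|g\|)$ for each full $g$. As $\|g\|\ge|U|$ for full $g$, this proves (\ref{eq:pos}).

Assign each monomial $g$ to one class $\cC$, say in $P_i$, for which $\sigma_\cC^2$ is a factor of $g$. Then $g=\sigma_\cC^2\otimes h_g^2$, where $h_g$ is a tensor product of matrices $I,\psi,\sigma$ on the other planes. Thus
\begin{equation} \label{eq:mg}
q^5n_gg=q_i^3\Pi_\cC\otimes m_gh_g^2,\qquad m_g=q^5n_g/q_i\in\bZ.
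\end{equation}
Write $m_g=s^2m'+m''$ with $0\le m''<s^2$, and apply Lemma \ref{le:golay} to $m'$ and $m''$. Tensor the resulting circulants of order $L$ with $S\otimes h_g$ and $I\otimes h_g$, respectively. Use all these matrices, for the monomials assigned to $\cC$, in Lemma \ref{le:gamma}. We obtain a $D\times D$ array $\Gamma_\cC$ such that
\begin{equation} \label{eq:GC}
\Gamma_\cC^2=\sum_{g\text{ assigned to }\cC}m_gh_g^2\otimes I.
\end{equation}
All exponents of $z$ in $\Gamma_\cC$ are less than $L_0=\lfloor3a/(s^2|U|)\rfloor$ in absolute value.

\medskip
{\em Step 3: the matrix $Y$.} The idea is to index the rows and columns of the array $\Gamma_\cC$ by the lines of a bundle. For each line $\ell\subset P_i$ choose a linear form $p_\ell$ with kernel $\ell$. For $\ell,\ell'$ in the same bundle, define a ternary matrix on $P_i$ by
$$ G_{\ell\ell'}(x,y)=\chi\big(p_\ell(x)-p_{\ell'}(y)\big), $$
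where $\chi$ is the quadratic character of $\bF_{q_i}$. Since $\chi(-1)=-1$, we have
\begin{equation} \label{eq:odd}
G_{\ell\ell'}^T=-G_{\ell'\ell},\qquad R_iG_{\ell\ell'}=-G_{\ell\ell'}R_i.
\end{equation}
Also $G_{\ell\ell'}=\Pi_\ell G_{\ell\ell'}\Pi_{\ell'}$. So $G_{\ell\ell'}$ commutes with $J$ and with every $\varphi_\cC$ and $\sigma_\cC$, because each of these has the same eigenvalue on the ranges of $\Pi_\ell$ and $\Pi_{\ell'}$. Moreover $G_{\ell k}G_{\ell'k'}^T=0$ for lines $k\ne k'$. By (c), the $(x,y)$ entry of $G_{\ell k}G_{\ell'k}^T$ is $q_i^2-q_i$ if $p_\ell(x)=p_{\ell'}(y)$, and $-q_i$ otherwise. Thus this product does not depend on $k$, and for $\ell=\ell'$ it equals $q_i^3\Pi_\ell$.

Number the lines of all the planes from $1$ to $n_0\le2q^5$. For the $t$th line put $\tau_\ell=2L_0(t+2n_0t^2)$. The differences $\tau_\ell-\tau_{\ell'}$, $\ell\ne\ell'$, are distinct nonzero multiples of $2L_0$ of size $O(q^{15}L_0)=o(L)$. Define
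$$ Y_i=\sum_{\cC}\ \sum_{\ell,\ell'}G_{\ell\ell'}\otimes(\Gamma_\cC)_{\ell\ell'}\,z^{\tau_\ell-\tau_{\ell'}}. $$
Here $\cC$ runs over the classes in $P_i$, the lines $\ell,\ell'$ lie in a common bundle of $\cC$, and each bundle is identified with the index set of the array $\Gamma_\cC$.

By (\ref{eq:odd}), $Y_i$ is skew-symmetric and anticommutes with $R_i$. It commutes with $S$ and the $f_j$, and also with $R_{i'}$ and $Y_{i'}$ for $i'\ne i$. The product rules for the $G_{\ell\ell'}$, together with (\ref{eq:pos})--(\ref{eq:GC}), give $\sum_iY_iY_i^T=q^5F$. Put
$$ Y=\sum_{i=0}^dY_iR_0R_1\cdots R_i. $$
The summands are symmetric, they anticommute with each other and with $R$, and their squares are $Y_iY_i^T$. Hence $Y^2=q^5F$, as required.

Finally, the terms with $\ell=\ell'$ vanish. Each other term is ternary, and it involves only powers of $z$ whose exponent differs from $\tau_\ell-\tau_{\ell'}$ by less than $L_0$. These sets of exponents are disjoint modulo $L$ and do not contain $0$. So $Y$ is ternary and has the stated zeros.
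\end{proof}

\section{Existence results for orders divisible by four} \label{sec:results}

\begin{theorem} \label{thm:main}
There are absolute constants $C,\eta>0$ such that a weighing matrix $W(n,w)$ exists whenever $4\mid n$ and $n\ge w+Cw^{1-\eta}$.
\end{theorem}

For bounded $w$ this is the theorem of Geramita and Wallis, and we recall the argument. Write $w$ as a sum of four squares. Place matrices from (b), or zero matrices, on four separate tensor factors, and substitute them into the Williamson array. This gives weight $w$ in an order congruent to $4$ modulo $8$. Lemma \ref{le:gamma} with $r=w$ and $A_j=[1]$ gives a $W(2^w,w)$. Direct sums then give all large multiples of $4$.

We may therefore assume that $w$ is large. Write $w=4^bw_0$ with $4\nmid w_0$, and let $4\mid n$. We treat two ranges of $b$ separately.

\subsection{The range $4^b<D^{12}$} \label{sub:one}

Take $c$ and $\Lambda$ from Proposition \ref{pr:squares}. Fix an absolute constant $B$ with
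\begin{equation} \label{eq:B}
q^{B-1}\ge16cq^{16}(2q^8\Lambda)^9,
\end{equation}
and put $Q=q^B$. Let $m_0,s_0$ be as in that proposition, with $m_0\le s_0<2m_0$. Choose a small prime $Q_1\equiv-1\pmod{80Dcm_0^2}$ which exceeds this modulus. Put
$$ s=Q_1^3s_0,\qquad e=cs^2,\qquad a=(w-e)/Q^4. $$
The numbers $s,e,Q$ are small, and $s\equiv-s_0\pmod{m_0}$. By (\ref{eq:squares}) we have $a=\sum b_jx_j^2$, where
$$ b_1=q^{16}cu_1^2,\qquad b_2=q^{16}u_2^2,\qquad b_3=q^{16}u_3^2. $$
These numbers satisfy the hypotheses of Proposition \ref{pr:lift}. We now construct the ingredients of Proposition \ref{pr:weave}.

\medskip
{\em The matrices $E,T,T'$.} Choose $\nu$ with
$$ (1+1/q)s^2\le\nu\le(1+1/q)s^2+D,\qquad (c+1)\nu\equiv-2\pmod D. $$
As $c+1\equiv2\pmod4$, this is possible and $\nu$ is odd. Put $\nu_1=(c+1)\nu$ and $\nu_2=\nu_1+2$. Then $\nu_1\equiv2\pmod4$, $D\mid\nu_2$, and both numbers are $(1+O(1/q))e$.

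Apply Corollary \ref{co:flex}, with the prime $Q_1$, to the numbers $s_0^2$, $cs_0^2$ and $\lfloor\sqrt{2c}\rfloor^2s_0^2$. We obtain symmetric matrices
$$ S=W(\nu,s^2),\qquad M_2=W(\nu_2,e),\qquad H=W(\nu_1+\nu_2,\lfloor\sqrt{2c}\rfloor^2s^2). $$
Let $P=W(c+1,c)$ be a conference matrix in the block form given in (c). Put $M_1=P\otimes S$ and $M=M_1\oplus M_2$. Lemma \ref{le:commute} gives a weighing matrix $Z$ commuting with the symmetric matrix $M\otimes I\otimes\gamma$. Its order and its weight $\kappa$ are both $(1+O(1/q))16e^3$.

Write $a/q^2=\kappa a_1+a_2$ with $0\le a_2<\kappa$. Apply Lemma \ref{le:dense} with this $Z$ and a conference matrix $V=W(q+1,q)$. We obtain $T_0=W(N,a)$ with
$$ N=(1+O(1/q))a,\qquad 4\mid N. $$
Let $E=M\otimes I$, of order $N$. Then $T_0$ commutes with $E\gamma=\gamma E$, and so $T=T_0\gamma$ and $T'=-T_0^T\gamma$ satisfy (\ref{eq:link}).

\medskip
{\em The matrix $T_*$.} Call $\rho$ {\em admissible} if some $W(\rho,a)$ is disjoint from, and anti-amicable with, a direct sum of copies of $M_1$ and $M_2$. Sums of admissible numbers are admissible. We claim that every multiple of $4$ which is at least $2q^{B-1}a$ is admissible.

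Let $\Omega=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Apply Lemma \ref{le:golay} to the quotient and to the remainder of $a$ on division by $e$. Tensor the resulting circulants, of any order $L_i\ge a/e+e$, with $M_i$ and with $I$, respectively, and form $\Gamma$. Then $\Gamma\otimes\Omega$ is skew-symmetric of weight $a$. It commutes with $M_i\otimes I$ and is disjoint from it. So $2D\nu_iL_i$ is admissible for $i=1,2$. Since $\gcd(\nu_1,\nu_2)=2$ and $\nu_1\nu_2$ is small, every multiple of $4D$ which is at least $10Da$ is admissible.

To reach the other classes modulo $4D$, take $U,f_j,R,Y$ from Proposition \ref{pr:lift}. By (b) there are symmetric weighing matrices $W_j$ of weight $(q^8u_j)^2$. Place them on three new tensor factors, whose total order $\omega$ is odd and at most $(2q^8\Lambda)^9$.

The matrix $\Theta=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ of order $c+1$ anticommutes with $P$. Hence
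$$ P\otimes I_2,\qquad P\Theta\otimes I_2,\qquad I\otimes\Omega,\qquad \Theta\otimes\Omega $$
are pairwise anti-amicable, of weights $c,c,1,1$. The four matrices
$$ S,\qquad W_1f_1,\qquad W_2f_2,\qquad W_3f_3R+Y $$
are symmetric and ternary, and they commute. The square of the last one is $b_3f_3^2+Y^2$. It follows that
$$ T_1=P\Theta\otimes I_2\otimes W_1f_1+I\otimes\Omega\otimes W_2f_2+\Theta\otimes\Omega\otimes(W_3f_3R+Y) $$
satisfies $T_1T_1^T=\sum b_jf_j^2+Y^2=aI$. It also follows that $T_1$ is anti-amicable with $P\otimes I_2\otimes S$, which is a direct sum of copies of $M_1$. The three terms of $T_1$ are disjoint. They are also disjoint from $P\otimes I_2\otimes S$, because $f_1$ and $\Omega$ have zero diagonal.

Thus $2\nu_1\omega|U|L$ is admissible, and $2\nu_1\omega|U|$ is four times an odd number. Let $L$ run from $q^{16}a/(s^2|U|)$ to twice this number. This interval contains $D$ consecutive integers, so we meet every class of multiples of $4$ modulo $4D$. Since $\nu_1\le4cs^2$, these orders are at most $q^{B-1}a$ by (\ref{eq:B}). This proves the claim.

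\medskip
{\em Conclusion.} Choose $\rho\equiv n\pmod{2N}$ with $2q^{B-1}a\le\rho<2q^{B-1}a+2N$. It is admissible, and $\rho\le QN/3$. In the direct sum of $Q$ copies of $E$, the summands equal to $M_i$ have total order at least $QN/3$ for each $i$. So the required summand $E_*$ is available. Proposition \ref{pr:weave} gives a weighing matrix of order $n$ and weight $e+Q^4a=w$ as soon as
$$ n\ge(Q+1)^4N=(1+O(1/q))w. $$
As $q\ge w^\eta$, the theorem holds in this range.

\subsection{The range $4^b\ge D^{12}$}

Put $Q=D^2$ and write $w=Q^6a$. Lemma \ref{le:dense}, with $Z=[1]$ and the Sylvester Hadamard matrix $V$ of order $Q$, gives $T=W(N,Q^2a)$ with $N=Q^2(a+1)$.

We have already proved the theorem for the weight $w_0$, either in Section \ref{sub:one} or in the bounded case. So there is a $W(\rho',w_0)$ with $\rho'\equiv4\pmod8$ and $\rho'=O(w_0)$. Now $Q^2a=4^jw_0$ for some $j\ge1$. Tensoring with a $W(4^j+2^j+1,4^j)$ gives a $W(\rho_0,Q^2a)$ with $\rho_0\equiv4\pmod8$ and $\rho_0=O(N)$.

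By Corollary \ref{co:pad}, there is a $W(\rho,Q^2a)$ with $\rho\equiv n\pmod{2N}$ and $\rho=O(DN)$. In particular $\rho\le QN$. Proposition \ref{pr:weave} with $E=0$ gives a $W(n,w)$ as soon as
$$ n\ge(Q+1)^4Q^2(a+1)=(1+O(1/Q))w. $$
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
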